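\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bE}{\mathbf{E}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
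\newtheorem{definition}[lemma]{Definition}

\begin{document}

\title[The local-global principle for rationality]
{The local-global principle for \\ rationality of surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the following question: if a smooth projective surface over a number
field $k$ is rational over every completion of $k$, must it be rational over
$k$? We show that it need not even have a rational point, and we answer the
question for each family of minimal surfaces over every number field.
Counter-examples exist precisely among del Pezzo surfaces of Picard rank one and
degree $2$, $3$ or $4$, and among minimal conic bundles of every possible degree
at most $4$. They can be chosen to have rational reduction at every prime.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction} \label{sec:intro}

Call a variety $X$ over a number field $k$ \emph{everywhere locally rational} if
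$X_{k_v}$ is birational over $k_v$ to projective space, for every place $v$ of
$k$. A class of varieties satisfies the \emph{local-global principle for
rationality} if its everywhere locally rational members are all rational over
$k$. Smooth projective curves satisfy this principle, as do quadrics and
Severi--Brauer varieties, since for them it reduces to the Hasse principle for
quadratic forms or for central simple algebras.

In dimension $3$ the principle fails. The norm one torus of
$\QQ(\sqrt{13},\sqrt{17})/\QQ$ is a classical example (see \cite{Vos98} for the
birational theory of tori). Frei and Ji \cite{FJ24}, in response to a question
of Totaro, considered the stronger local hypothesis in which the reductions are
also required to be rational. We shall say that $X$ has \emph{rational
reductions} if it admits a flat projective model over $\OO_k$ all of whose
closed fibres are geometrically integral and rational over the residue field.
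Frei and Ji constructed an irrational intersection of two quadrics in
$\PP^5_\QQ$ which is rational at all places, by means of an element of the
Tate--Shafarevich group of an abelian surface.

This leaves dimension $2$. The birational geometry of surfaces over a fixed
field is well understood, through the work of Manin and Iskovskikh, but to our
knowledge the resulting local-global problem has not been treated. \emph{Which
surfaces satisfy the local-global principle for rationality?} We first show that
the principle can fail in the strongest possible way.

\begin{theorem} \label{thm:pointless}
Over every number field $k$ there is a smooth projective surface $S$ which is
everywhere locally rational and has $S(k)=\emptyset$. Over $\QQ$, the Ch\^atelet
surface
\begin{equation} \label{eqn:example}
5y^2+yz-11z^2=(x^2+x-3)(x^2+x-4)
\end{equation}
has these properties, and moreover has rational reductions.
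\end{theorem}

Taking products with projective spaces yields the following.

\begin{corollary}
For every $n\geq 2$ there is a smooth projective variety of dimension $n$ over
$\QQ$ which is everywhere locally rational and has rational reductions, but
which is neither stably rational nor unirational.
\end{corollary}

Our question depends only on the birational class of the surface, so it is a
question about minimal surfaces. A minimal geometrically rational surface is
either a del Pezzo surface of Picard rank one or a conic bundle, and each kind
falls into families according to the degree $d=K_S^2$. Our main result decides
the principle for all of these families.

\begin{theorem} \label{thm:main}
Let $k$ be a number field and let $d\in\ZZ$.
\begin{enumerate}
\item[(a)] There is an irrational, everywhere locally rational del Pezzo surface
over $k$ of Picard rank one and degree $d$ if and only if
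$$d=4,3\text{ or }2.$$
\item[(b)] There is an irrational, everywhere locally rational minimal conic
bundle over $k$ of degree $d$ if and only if
$$d=4\text{ or }d\leq 2.$$
\end{enumerate}
Whenever such surfaces exist, they can be chosen to have a $k$-point and
rational reductions.
\end{theorem}

Degree $3$ is missing from (b) only because conic bundles of that degree are
never minimal. The absence of degree $1$ from (a) has a different cause. Del
Pezzo surfaces of degree $1$ and Picard rank one are plentiful and are all
irrational, but this is always visible locally.

\begin{theorem} \label{thm:dp1}
Let $S$ be a del Pezzo surface of degree $1$ and Picard rank one over a number
field $k$. Then $S_{k_v}$ is irrational for all $v$ in a set of places of
positive density.
\end{theorem}

The counter-examples in (a) are not special from the geometric point of view.

\begin{theorem} \label{thm:dense}
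Let $k$ be a number field and let $d=4,3$ or $2$. The del Pezzo surfaces over
$k$ of degree $d$ and Picard rank one which are everywhere locally rational and
have rational reductions are Zariski dense in the coarse moduli space of del
Pezzo surfaces of degree $d$.
\end{theorem}

Let us describe the proofs. We recast the rationality criterion of Manin and
Iskovskikh in terms of root systems: a del Pezzo surface with a rational point
is rational exactly when its Galois group lies in a parabolic subgroup of the
Weyl group whose Dynkin diagram has no branch node. We are thus led to look for
subgroups of $W(\bE_{9-d})$ which fix no vector, but each of whose elements lies
in such a parabolic subgroup. For $d=4,3,2$ we find copies of
$$S_3\times\ZZ/2\ZZ,\qquad A_4\times\ZZ/2\ZZ,\qquad(\ZZ/2\ZZ)^3$$
with this property. For $d=1$ we rule out such subgroups by averaging the
character of the reflection representation. No computer is used.

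Several ingredients are taken from earlier work. To pass from a condition on the
individual elements of a Galois group to a condition at all places, we use
Sonn's extensions with cyclic decomposition groups \cite{Son08}, as Jahnel and
Loughran \cite{JL15} do for the existence of lines. We realise our groups by
means of points on a cuspidal cubic, a parametrisation exploited arithmetically
by Shioda \cite{Shi91}. Other realisation results in degrees $4$ and $3$ can be
found in \cite{KST89} and \cite{EJ15}. Ch\^atelet surfaces built from a
biquadratic field, as in Theorem~\ref{thm:pointless}, are a known source of
non-trivial Tate--Shafarevich groups (see \cite{San82} and \cite{CTSSD87}), and
our conic bundles of even degree have the shape studied in \cite{BCTSSD85}. For
these two classical families, our contribution is the analysis of their local
rationality and their reductions.

\subsection*{Outline of the paper}
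Section~\ref{sec:prelim} contains the rationality criteria, together with the
construction of del Pezzo surfaces with given Galois action and of their
integral models. We prove Theorems~\ref{thm:main} and~\ref{thm:dp1} in
Section~\ref{sec:main}, Theorem~\ref{thm:dense} in Section~\ref{sec:dense}, and
Theorem~\ref{thm:pointless} in Section~\ref{sec:pointless}.

\subsection*{Notation}
Throughout, $k$ is a number field with ring of integers $\OO_k$, and $F$ is a
perfect field. The words ``rational'', ``minimal'' and ``Picard rank'' always
refer to the ground field. We write $(a,b)$ for the class of a quaternion
algebra, and $(a,b)_v\in\frac12\ZZ/\ZZ$ for its invariant at a place $v$. Root
systems are printed in bold, so that $\bA_4$ is a root system and $A_4$ is an
alternating group.

\section{Rational surfaces and Galois actions} \label{sec:prelim}

\subsection{Extensions with cyclic decomposition groups}
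We call a finite Galois extension of number fields \emph{locally cyclic} if all
of its decomposition groups are cyclic.

\begin{lemma}[Sonn] \label{lem:Sonn}
Every finite solvable group $G$ is the Galois group of a locally cyclic
extension of $k$.
\end{lemma}
\begin{proof}
For $k=\QQ$ this is established in the proof of \cite[Thm.~2]{Son08}. In
general, apply that case to $G^N$, where $N$ exceeds the number of subfields of
$k$. We obtain linearly disjoint locally cyclic $G$-extensions $L_1,\dots,L_N$
of $\QQ$. Two of the fields $L_i\cap k$ coincide, and hence equal $\QQ$. For
such an $i$ the extension $L_ik/k$ has group $G$, and its decomposition groups
embed into those of $L_i/\QQ$.
\end{proof}

\subsection{Minimal surfaces}
Let $S$ be a smooth projective geometrically rational surface over $F$. A
\emph{conic bundle} structure on $S$ is a morphism to a smooth conic whose
geometric fibres are smooth conics or pairs of distinct lines. If there are $r$
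singular geometric fibres, then $K_S^2=8-r$. A singular fibre above a closed
point is \emph{split} if its two components are defined over the residue field
of that point. The conic bundle is \emph{relatively minimal} if no singular
fibre is split. We use the following results of Manin and Iskovskikh.

\begin{theorem} \label{thm:Isk}
Let $S$ be as above.
\begin{enumerate}
\item If $S$ is minimal, then it is a del Pezzo surface of Picard rank one or a
relatively minimal conic bundle.
\item A relatively minimal conic bundle with $K_S^2<8$ is minimal if and only if
$K_S^2=4$ or $K_S^2\leq 2$.
\item If $S$ is minimal, then it is rational if and only if $S(F)\neq\emptyset$
and $K_S^2\geq5$.
\end{enumerate}
\end{theorem}
\begin{proof}
See \cite[Thms.~1, 3 and 4]{Isk79} for (1) and (2), and \cite[\S4]{Isk96}
for (3).
\end{proof}

Contractions increase the degree, so any $S$ with $K_S^2\geq5$ and an $F$-point
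is rational, whether or not it is minimal. When $F$ is finite there is always an
$F$-point, by a theorem of Weil \cite[\S27]{Man86}.

\begin{lemma} \label{lem:conic}
Let $S\to\PP^1$ be a conic bundle over $F$ with $S(F)\neq\emptyset$. If the
closed points of $\PP^1$ with non-split singular fibre have total degree at most
$3$, then $S$ is rational.
\end{lemma}
\begin{proof}
Contracting one component of each split fibre gives a surface of degree at
least $5$.
\end{proof}

The hypothesis $S(F)\neq\emptyset$ holds as soon as there is a singular fibre
above an $F$-point, since the singular point of that fibre is then defined over
$F$.

Our conic bundles will be given by equations in $\PP^2$-bundles over $\PP^1$,
with coordinates $(x_0:x_1)$ on the base and $(y:z:w)$ on the fibres. We put
$x=x_1/x_0$. The Jacobian criterion shows that each of the following defines a
smooth conic bundle, whose singular fibres lie above the zeros of $f$.
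\begin{itemize}
\item The equation $q(y,z)=fw^2$, where $q$ is a binary quadratic form of
non-zero discriminant and $f(x_0,x_1)$ is a separable form of even degree.
\item In characteristic other than $2$, the equation $f_0y^2+f_1z^2+f_2w^2=0$,
where the $f_i(x_0,x_1)$ are forms whose degrees have the same parity and
$f=f_0f_1f_2$ is separable.
\end{itemize}

\subsection{Del Pezzo surfaces}
\subsubsection{The root system}
We refer to \cite[Ch.~IV]{Man86} and \cite[Ch.~8]{Dol12} for the facts recalled
here. Let $5\leq n\leq 8$. Let $\Lambda$ be the lattice with orthogonal basis
$h,e_1,\dots,e_n$, where $h^2=1$ and $e_i^2=-1$. Put
$$K=-3h+e_1+\dots+e_n,\qquad V=K^\perp\otimes\QQ.$$
The vectors of square $-2$ in $K^\perp$ form a root system of type $\bE_n$,
where $\bE_5=\bD_5$. A set of simple roots is
$$\alpha_0=h-e_1-e_2-e_3,\qquad\alpha_i=e_i-e_{i+1}\quad(1\leq i\leq n-1).$$
The branch node of the Dynkin diagram is $\alpha_3$, and its neighbours are
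$\alpha_0,\alpha_2,\alpha_4$. The Weyl group $W=W(\bE_n)$ is the group of
isometries of $\Lambda$ which fix $K$. We write $W_j\subset W$ for the subgroup
generated by all simple reflections except the one in $\alpha_j$. A \emph{line}
in $\Lambda$ is a vector $\ell$ with $\ell^2=\ell\cdot K=-1$.

Let $S$ be a del Pezzo surface of degree $9-n$ over $F$. A \emph{marking} of $S$
is an isometry $\Lambda\to\Pic S_{\bar F}$ which takes $K$ to $K_S$. Any marking
identifies the lines in $\Lambda$ with the $(-1)$-curves, and contracting the
curves corresponding to $e_1,\dots,e_n$ gives $\PP^2$. Through a marking, the
absolute Galois group of $F$ acts on $\Lambda$. Its image $G_S\subset W$ is well
defined up to conjugacy, and $S$ has Picard rank one if and only if
$V^{G_S}=0$.

We shall use two standard facts about reflection groups
\cite[\S1.12]{Hum90}. If a vector has non-negative product with every simple
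root, then its stabiliser is generated by the simple reflections which fix it.
The pointwise stabiliser of a subspace of $V$ is a parabolic subgroup, generated
by the reflections in the roots orthogonal to that subspace.

\subsubsection{A rationality criterion}
For a subgroup $G\subset W$, let $\Phi(G)$ be the set of roots orthogonal to
$V^G$. Then $W(\Phi(G))$ is the smallest parabolic subgroup which contains $G$.

\begin{lemma} \label{lem:typeA}
The following conditions on a subgroup $G\subset W$ are equivalent.
\begin{enumerate}
\item $G$ preserves a set of at least $n-4$ pairwise orthogonal lines.
\item $G$ is conjugate to a subgroup of $W_0$, $W_2$, $W_3$ or $W_4$.
\item Every irreducible component of $\Phi(G)$ is of type $\bA$.
\end{enumerate}
\end{lemma}
\begin{proof}
A subdiagram of the Dynkin diagram has only components of type $\bA$ exactly
when it omits one of $\alpha_0,\alpha_2,\alpha_3,\alpha_4$. Subsystems of a sum
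of root systems of type $\bA$ are again such sums. Hence (2) and (3) are
equivalent.

Consider the following sets of pairwise orthogonal lines:
$$\Sigma_j=\{e_{j+1},\dots,e_n\}\quad(0\leq j\leq4),\qquad
\Sigma'=\{h-e_1-e_2,e_3,\dots,e_n\}.$$
The groups $W_0,W_2,W_3,W_4$ preserve $\Sigma_0,\Sigma',\Sigma_3,\Sigma_4$,
respectively. So (2) implies (1).

Suppose that (1) holds. Contracting the given lines on a del Pezzo surface over
$\bar F$ yields either a blow-up of $\PP^2$ in $j\leq4$ points or
$\PP^1\times\PP^1$. After a change of marking we may therefore assume that $G$
preserves some $\Sigma_j$ or $\Sigma'$. Then $G$ fixes the sum $E$ of the
elements of this set. We have $E\cdot\alpha_i\geq0$ for all $i$. For
$\Sigma_0$ and $\Sigma_1$ we have $E\cdot\alpha_0>0$; for $\Sigma_j$ with
$j=2,3,4$ we have $E\cdot\alpha_j>0$; and for $\Sigma'$ we have
$E\cdot\alpha_2>0$. So the stabiliser of $E$ lies in one of the groups in (2).
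\end{proof}

\begin{definition}
A subgroup of $W$ is \emph{of type $\bA$} if it satisfies the conditions of
Lemma~\ref{lem:typeA}. An element $g\in W$ is of type $\bA$ if $\langle g\rangle$
is. We write $\Phi(g)=\Phi(\langle g\rangle)$.
\end{definition}

\begin{proposition} \label{prop:rational}
A del Pezzo surface $S$ of degree at most $4$ over $F$ is rational if and only
if $S(F)\neq\emptyset$ and $G_S$ is of type $\bA$.
\end{proposition}
\begin{proof}
By Theorem~\ref{thm:Isk}, the surface $S$ is rational if and only if it has an
$F$-point and admits a birational morphism to a smooth surface of degree at
least $5$. As $S$ is a del Pezzo surface, such a morphism is the contraction of
a Galois stable set of at least $n-4$ disjoint $(-1)$-curves.
\end{proof}

\subsubsection{Surfaces with a given Galois action}
A \emph{cuspidal section} of a del Pezzo surface is an anticanonical curve which
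is geometrically isomorphic to a cuspidal plane cubic. Its cusp is a rational
point of the surface.

\begin{proposition} \label{prop:realise}
Let $5\leq n\leq7$, let $G\subset W(\bE_n)$, and let $L/k$ be a Galois extension
with group $G$. Then there is a del Pezzo surface $S$ of degree $9-n$ over $k$,
with a cuspidal section, such that the Galois action on $\Pic S_{\bar k}$ is the
given action of $\Gal(L/k)=G$ on $\Lambda$.
\end{proposition}
\begin{proof}
Consider quadruples $(Y,D,\theta,\mu)$ over $L$. Here $Y$ is a del Pezzo surface
of degree $9-n$ all of whose $(-1)$-curves are defined over $L$, the curve $D$
is a cuspidal section, $\theta:\Pic^0_D\to\Ga$ is an isomorphism, and $\mu$ is a
marking. The \emph{period} of the quadruple is the homomorphism
$$\varphi:K^\perp\to L,\qquad\lambda\mapsto\theta(\mu(\lambda)|_D).$$

Let $C\subset\PP^2$ be the cuspidal cubic whose smooth points are
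$p(t)=(t:1:t^3)$. The sum of the parameters identifies $\Pic^0_C$ with $\Ga$,
and $3e$ smooth points are cut out by a curve of degree $e$ if and only if their
parameters sum to zero. For $\mathbf t=(t_1,\dots,t_n)\in L^n$ put
$$\varphi_{\mathbf t}(\lambda)=-\sum_{i=1}^n(\lambda\cdot e_i)t_i.$$
As $K,e_1,\dots,e_n$ is a basis of $\Lambda\otimes\QQ$, the map
$\mathbf t\mapsto\varphi_{\mathbf t}$ is an isomorphism
$L^n\to\Hom(K^\perp,L)$. Since $n\leq7$, the values of $\varphi_{\mathbf t}$ on
the roots are, up to sign, the differences $t_i-t_j$ and the sums of three or
six of the $t_i$. So $\varphi_{\mathbf t}$ vanishes on no root if and only if
the points $p(t_i)$ are in general position. In that case, blowing them up gives
a quadruple with period $\varphi_{\mathbf t}$.

Every quadruple is of this form. Indeed, contracting the $\mu(e_i)$ maps $D$
isomorphically onto a plane cuspidal cubic, which we may take to be $C$, and the
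automorphisms $p(t)\mapsto p(ct)$ of $(\PP^2,C)$ allow us to match $\theta$ with
the standard identification. Moreover an automorphism of $Y$ which preserves a
marking is trivial, since it comes from an automorphism of $\PP^2$ fixing four
points in general position. Thus two quadruples with the same period are
isomorphic, and the isomorphism is unique.

By Hilbert's Theorem~90, the $k$-vector space
\begin{equation} \label{eqn:periods}
\{\varphi\in\Hom(K^\perp,L):\ \sigma(\varphi(\lambda))=\varphi(\sigma\lambda)
\text{ for all }\sigma\in G,\ \lambda\in K^\perp\}
\end{equation}
is a $k$-form of $\Hom(K^\perp,L)$. In particular it is Zariski dense there, so
it contains some $\varphi$ which vanishes on no root. Let $(Y,D,\theta,\mu)$
have period $\varphi$. For $\sigma\in G$, the Galois conjugate of this quadruple
has period $\sigma\circ\varphi$, which is also the period of
$(Y,D,\theta,\mu\circ\sigma)$. Hence $Y$ has a $\sigma$-semilinear automorphism
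which preserves $D$ and takes $\mu(\lambda)$ to $\mu(\sigma\lambda)$ for all
$\lambda$. By uniqueness these automorphisms define an action of $G$. The
anticanonical bundle is ample, so $(Y,D)$ descends to $k$, and the result has
the required properties.
\end{proof}

\subsubsection{Integral models}
A cuspidal section also takes care of the primes of bad reduction.

\begin{lemma} \label{lem:model}
Let $S$ be a del Pezzo surface of degree $d=4,3$ or $2$ over $k$ with a cuspidal
section $D$. Then $S$ has a flat projective model over $\OO_k$ each of whose
closed fibres is either a smooth del Pezzo surface, or geometrically integral
and rational.
\end{lemma}
\begin{proof}
The smooth locus of $D$ is a torsor under $\Ga$, so
$\omega_S^{-1}|_D\cong\OO_D(dO)$ for a smooth $k$-point $O$. Write
$D\setminus\{O\}=\Spec k[t^2,t^3]$, and let $w\in H^0(S,\omega_S^{-1})$ define
$D$. We have $H^1(S,\omega_S^{-m})=0$ for $m\geq0$, so the quotient of the
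anticanonical ring of $S$ by $w$ is $\bigoplus_mH^0(D,\OO_D(mdO))$. This
quotient is generated by elements $x,y,z$ corresponding to $1,t^2,t^3$, together
with an element $u$ corresponding to $t^4$ when $d=4$. They have degree $1$,
except that $z$ has degree $2$ when $d=2$. Lifting generators and relations, we
obtain equations for $S$:
$$
\begin{array}{lll}
d=4:&xu-y^2+wg'=z^2-yu+wg=0&\text{in }\PP^4,\\
d=3:&xz^2-y^3+wg=0&\text{in }\PP^3,\\
d=2:&z^2-xy^3+wg=0&\text{in }\PP(1,1,1,2).
\end{array}
$$
Here $g$ and $g'$ are forms of degrees $5-d$ and $1$. The cusp is the point at
which all coordinates except $x$ vanish. As $S$ is smooth there, the coefficient
of $x^{5-d}$ in $g$ is non-zero, and we rescale $w$ to make it $1$.

Let $N_0$ be a positive integer divisible by every prime ideal at which these
equations are not integral or have singular reduction, and let $N$ be a high
power of $N_0$. Substitute
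$$(x,y,z,u,w)\mapsto(x,N^2y,N^3z,N^4u,N^6w),$$
and divide the equation involving $g$ by $N^6$ and the one involving $g'$ by
$N^4$. The new equations are integral, and have smooth reduction away from $N$.
Modulo a prime dividing $N$ they become the displayed equations with
$g=x^{5-d}$ and $g'=0$. On this reduction the open set $x\neq0$ is an affine
plane with coordinates $y,z$, and its complement is a curve. Being a complete
intersection, the reduction is therefore geometrically integral and rational.
Finally, the model is a complete intersection with all fibres of dimension $2$,
so it is flat.
\end{proof}

\section{The local-global principle for minimal surfaces} \label{sec:main}
In this section we prove Theorems~\ref{thm:main} and~\ref{thm:dp1}.

\subsection{Proof strategy}
For del Pezzo surfaces, the following proposition reduces the construction of
counter-examples to group theory.

\begin{proposition} \label{prop:criterion}
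Let $d=4,3$ or $2$. Let $G\subset W(\bE_{9-d})$ be a solvable subgroup such that
$V^G=0$ and every element of $G$ is of type $\bA$. Then there is an irrational
del Pezzo surface over $k$ of degree $d$ and Picard rank one which has a
$k$-point, is everywhere locally rational, and has rational reductions.
\end{proposition}
\begin{proof}
Choose a locally cyclic $G$-extension $L/k$ by Lemma~\ref{lem:Sonn}, and let $S$
be any surface as in Proposition~\ref{prop:realise}. It has a $k$-point. It has
Picard rank one, hence is minimal, hence is irrational by
Theorem~\ref{thm:Isk}. For each place $v$, the group $G_{S_{k_v}}$ is a
decomposition group of $L/k$. It is therefore cyclic and of type $\bA$, so
$S_{k_v}$ is rational by Proposition~\ref{prop:rational}.

Consider the model of Lemma~\ref{lem:model}. For a smooth fibre, specialisation
identifies the geometric Picard group with $\Lambda$, and Frobenius acts through
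an element of $G$. Such a fibre is thus rational, by
Proposition~\ref{prop:rational} again. The other fibres are rational by
construction.
\end{proof}

\subsection{Degree at least $5$}
Let $S$ be a minimal, everywhere locally rational surface with $K_S^2\geq5$. It
has points over every completion of $k$. We claim that $S(k)\neq\emptyset$,
which by Theorem~\ref{thm:Isk} implies that $S$ is rational.

If $S$ is a del Pezzo surface, this is the Hasse principle for del Pezzo
surfaces of degree at least $5$ (see \cite[\S2]{VA13}). Otherwise $S$ is a conic
bundle with no singular fibre, by Theorem~\ref{thm:Isk}. The base is an
everywhere locally soluble conic, so it is $\PP^1$. The Brauer class of the
generic fibre is unramified on $\PP^1$, hence comes from $\Br k$. This class
vanishes over each $k_v$, so it is zero, and the claim follows.

\subsection{Degree $4$}
Choose a basis $\varepsilon_1,\dots,\varepsilon_5$ of $V$ for which the roots
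are $\pm\varepsilon_i\pm\varepsilon_j$. Then $W(\bD_5)$ consists of the signed
permutations with an even number of sign changes. Call a cycle of a signed
permutation positive or negative according to the product of its signs. The
space $V^g$ has one basis vector for each positive cycle of $g$. It follows that
$\Phi(g)$ has a summand $\bA_{c-1}$ for each positive cycle of length $c$, and
one further summand $\bD_l$, where $l$ is the total length of the negative
cycles. As $\bD_2=2\bA_1$, the element $g$ is of type $\bA$ when $l\leq2$.

Let $G=S_3\times\{\pm1\}$, where $(\sigma,\eta)$ acts by
$$\varepsilon_i\mapsto\sgn(\sigma)\varepsilon_{\sigma(i)}\quad(i\leq3),\qquad
\varepsilon_4\mapsto\eta\varepsilon_4,\qquad
\varepsilon_5\mapsto\sgn(\sigma)\eta\varepsilon_5.$$
This is a subgroup of $W(\bD_5)$. Each $\varepsilon_i$ is negated by some
element, so $V^G=0$. If $\sigma$ is even, the only possible negative cycles are
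those of $\varepsilon_4$ and $\varepsilon_5$. If $\sigma$ is a transposition,
its $2$-cycle is positive, its fixed point is negative, and exactly one of
$\varepsilon_4,\varepsilon_5$ is negated. Thus $l\leq2$ for every element, and
Proposition~\ref{prop:criterion} applies.

\subsection{Degree $3$}
The group $S_6\subset W(\bE_6)$ permutes $e_1,\dots,e_6$. It commutes with the
reflection $\rho$ in the root $\beta=2h-e_1-\dots-e_6$. Embed $A_4$ in $S_6$
through its action on the six edges of a tetrahedron, and put
$$G=A_4\times\langle\rho\rangle.$$
The space $V$ is the sum of $\QQ\beta$ and the span of the $e_i-e_j$. Since
$\rho$ negates $\beta$ and $A_4$ is transitive on the edges, we have $V^G=0$.

The lines $\ell_{ij}=h-e_i-e_j$ are orthogonal to $\beta$, hence are fixed by
$\rho$. Two of them are orthogonal when they have exactly one index in common.
After relabelling, any element $\sigma\in A_4$ acts as the identity, as
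$(1\,2)(3\,4)$, or as $(1\,2\,3)(4\,5\,6)$. In the first two cases $\sigma$ and
$\sigma\rho$ preserve $\{\ell_{15},\ell_{25}\}$. In the third they preserve
$\{\ell_{12},\ell_{23},\ell_{13}\}$. So every element of $G$ satisfies
Lemma~\ref{lem:typeA}(1), and Proposition~\ref{prop:criterion} applies.

\subsection{Degree $2$}
Index $e_1,\dots,e_7$ by $\ZZ/7\ZZ$. The triples $\{i,i+1,i+3\}$ are the lines
of a Fano plane, so the seven roots
$$\beta_i=h-e_i-e_{i+1}-e_{i+3},\qquad i\in\ZZ/7\ZZ,$$
form an orthogonal basis of $V$. For $I\subset\ZZ/7\ZZ$, let $g_I\in W(\bE_7)$
be the product of the reflections in the $\beta_i$ with $i\in I$.

The ideal of $\FF_2[T]/(T^7-1)$ generated by
$$(1+T)(1+T+T^3)=1+T^2+T^3+T^4$$
has eight elements, so its non-zero elements are the seven cyclic shifts of the
generator. Hence the identity and the elements $g_I$, for $I$ a translate of
$\{0,2,3,4\}$, form a group $G\cong(\ZZ/2\ZZ)^3$. Each $\beta_i$ is negated by
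some element, so $V^G=0$.

For such a set $I$, the system $\Phi(g_I)$ consists of the roots of the form
$\sum_{i\in I}c_i\beta_i$. For any such root we have $2c_i\in\ZZ$ and
$\sum c_i^2=1$. So either the root is some $\pm\beta_i$, or all $c_i$ equal
$\pm\frac12$. The second case would force $\sum_{i\in I}\beta_i\in2\Lambda$.
But $e_1$ has coefficient $-1$ in $\beta_0+\beta_2+\beta_3+\beta_4$, and the
translates behave in the same way. Thus $\Phi(g_I)=4\bA_1$, and
Proposition~\ref{prop:criterion} applies.

\subsection{Degree $1$}
Here no suitable group exists, solvable or not.

\begin{proposition} \label{prop:E8}
Let $G\subset W(\bE_8)$ be a subgroup all of whose elements are of type $\bA$.
Then $V^G\neq0$.
\end{proposition}
\begin{proof}
We shall show that $\sum_{g\in G}\tr(g)>0$, the trace being taken on $V$.

The groups $W_0,W_2,W_3,W_4$ are
$$S_8,\qquad S_2\times S_7,\qquad S_2\times S_3\times S_5,\qquad S_5\times S_4.$$
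An element $g$ of type $\bA$ is conjugate to a permutation in one of them. Let
$c_1,\dots,c_m\geq2$ be the lengths of the non-trivial cycles of this
permutation, and put $s=\sum c_i$. Then $\Phi(g)$ has type
$\sum\bA_{c_i-1}$, and
\begin{equation} \label{eqn:charpoly}
\det(T-g)=(T-1)^{8-s}\prod_{i=1}^m(T^{c_i}-1),\qquad\tr(g)=8-s.
\end{equation}
The unordered list $(c_1,\dots,c_m)$ is determined by the characteristic
polynomial, and we call it the \emph{shape} of $g$. The four groups above show
that no shape contains $(5,5)$ or $(3,3,3)$, and that the shapes with $s\geq9$
are those in Table~\ref{tab:shapes}.

\begin{table}[ht]
\centering
\begin{tabular}{c|c}
trace&shapes\\ \hline
$-1$&$(7,2),\quad(5,4),\quad(5,2,2),\quad(4,3,2),\quad(3,2,2,2)$\\
$-2$&$(5,3,2),\quad(3,3,2,2)$
\end{tabular}
\medskip
\caption{Elements of type $\bA$ in $W(\bE_8)$ with negative trace}
\label{tab:shapes}
\end{table}

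For $x\in G$, let $G_x$ be the subgroup of $G$ which acts trivially on $(x-1)V$,
the span of $\Phi(x)$. Let $G_x^+$ be its subgroup of elements of determinant
$1$. If $y\in G_x$, then $(x-1)V$ and $(y-1)V$ are orthogonal. So $x$ and $y$
commute, and by \eqref{eqn:charpoly} the shape of $xy\in G$ is the concatenation
of the shapes of $x$ and $y$. Also $G_x$ lies in the Weyl group of the system of
roots orthogonal to $\Phi(x)$. We use the standard facts that in $\bE_8$ the
roots orthogonal to an $\bA_4$ form an $\bA_4$, and those orthogonal to a
$2\bA_2$ form a $2\bA_2$. We now attach a subset $B_x\subset G$ to each $x$ of
certain shapes, and check that the traces over $B_x$ have non-negative sum.

\smallskip
\emph{Shape $(7)$.} Put $B_x=xG_x$. By Table~\ref{tab:shapes}, every non-trivial
element of $G_x$ has shape $(2)$, hence determinant $-1$. So $|G_x|\leq2$, and
the sum is $1$ or $1-1$.

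\smallskip
\emph{Shape $(5)$.} Put $B_x=xG_x$. The group $G_x$ is a subgroup of
$W(\bA_4)=S_5$, which acts on $V^x$ by its standard representation. It has no
element of order $5$, so it is intransitive on the five letters and fixes a
non-zero vector of $V^x$. For $y\in G_x$ we have
$\tr(xy)=-1+\tr(y\,|\,V^x)$. The sum is therefore
$$|G_x|\left(\dim(V^x)^{G_x}-1\right)\geq0.$$

\emph{Shape $(3,3)$.} Put $B_x=xG_x^+$. The group $G_x$ is a subgroup of
$W(2\bA_2)=S_3\times S_3$ with no element of order $3$. Hence $G_x^+$ has at
most one non-trivial element, which has shape $(2,2)$. The sum is $2$ or $2-2$.

\smallskip
\emph{Shapes $(2,2,2)$ and $(4,2)$.} Put $B_x=xG_x^+$. By
Table~\ref{tab:shapes}, a non-trivial element of $G_x$ has shape $(2)$ or $(3)$.
So every non-trivial element of $G_x^+$ has shape $(3)$ and trace $5$. The
average trace on $G_x^+$ is then $5+3/|G_x^+|$. This is an integer, so $|G_x^+|$
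is $1$ or $3$, and the sum is $2$ or $2-1-1$.

\smallskip
The sets $B_x$ are pairwise disjoint. Indeed, no shape occurs in two of the four
cases, and within each case $x$ is recovered from any element of $B_x$ as its
$7$-part, $5$-part, $3$-part or $2$-part, respectively. Every element of $G$
with a shape in Table~\ref{tab:shapes} lies in some $B_x$. To see this, take $x$
to be its $7$-part or $5$-part if either is non-trivial, its $3$-part for the
shape $(3,3,2,2)$, and its $2$-part otherwise. All elements outside the $B_x$
thus have non-negative trace. The identity is one of them, so the total is at
least $8$.
\end{proof}

Let now $S$ be as in Theorem~\ref{thm:dp1}. Then $V^{G_S}=0$, so by
Proposition~\ref{prop:E8} some $g\in G_S$ is not of type $\bA$. The Chebotarev
density theorem provides a set of places $v$ of positive density for which
$G_{S_{k_v}}$ is conjugate to $\langle g\rangle$. At these places $S_{k_v}$ is
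irrational, by Proposition~\ref{prop:rational}. This proves
Theorem~\ref{thm:dp1}, and with it Theorem~\ref{thm:main}(a). \qed

\subsection{Conic bundles}
In view of Theorem~\ref{thm:Isk}(2) and the case of degree at least $5$, it
remains to construct examples of degree $4$ and of each degree $d\leq2$.

\subsubsection{The surfaces}
Let $m\geq3$ be odd. By Lemma~\ref{lem:Sonn} there is a locally cyclic extension
$L/k$ whose group is dihedral of order $2m$. Let $k(\sqrt a)$, with
$a\in\OO_k$, be the fixed field of the rotations, and let $E$ be the fixed field
of a reflection. As $[E:k]=m$ is odd, $a$ is not a square in $E$.

Choose $\gamma\in\OO_E$ such that $\xi=a\gamma^2$ generates $E$ over $k$; this
is a non-empty Zariski open condition on $\gamma$. Let $P(x)$ be the minimal
polynomial of $\xi$, and put $\tilde P(x_0,x_1)=x_0^mP(x_1/x_0)$. Choose also
$b\in\OO_k$ such that neither $b$ nor $ab$ is a square. Consider the conic
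bundles
\begin{align*}
S_m&:\quad y^2-az^2=x_0\tilde P(x_0,x_1)w^2,\\
S_m'&:\quad x_0y^2-x_1z^2+b\tilde P(x_0,x_1)w^2=0.
\end{align*}
Each singular fibre is split by adjoining a square root to its residue field.
For $S_m$ these fibres lie above $P=0$ and $x=\infty$, and both are split by
$\sqrt a$. For $S'_m$ they lie above $P=0$, $x=\infty$ and $x=0$, and are split
by $\sqrt a$, $\sqrt b$ and $\sqrt{ab}$, respectively. For the last of these we
have used that $-P(0)=a^mN_{E/k}(\gamma)^2$.

Both conic bundles are therefore relatively minimal, with
$$K_{S_m}^2=7-m,\qquad K_{S'_m}^2=6-m.$$
Taking $S_m$ for $m\geq3$ and $S_m'$ for $m\geq5$, we obtain every required
degree. These surfaces are minimal and irrational by Theorem~\ref{thm:Isk}. They
have a $k$-point in the singular fibre above $\infty$.

\subsubsection{Local rationality}
Let $v$ be a place of $k$. If $a$ is a square in $k_v$, then all fibres above
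the factors of $P$ are split over $k_v$. Suppose that it is not. Then a
decomposition group at $v$ is a cyclic subgroup which contains a reflection, so
it has order $2$, and the completion of $L$ is $k_v(\sqrt a)$. A reflection
fixes exactly one of the $m$ roots of $P$. So over $k_v$ the polynomial $P$ is a
product of one linear factor and of quadratic factors with root field
$k_v(\sqrt a)$. The fibres above the quadratic factors are split.

In either case, the non-split fibres lie above at most three $k_v$-points,
namely $0$, $\infty$ and one root of $P$. By Lemma~\ref{lem:conic}, both
surfaces are rational over $k_v$.

\subsubsection{The reductions}
Let $N$ be a positive integer divisible by every prime ideal which ramifies in
$L$ or divides $2abP(0)\operatorname{disc}(P)$. Rescaling the coordinates, we
obtain models
\begin{align*}
y^2-N^2az^2&=x_0\tilde P(N^2x_0,x_1)w^2,\\
x_0y^2-x_1z^2&=-N^2b\tilde P(x_0,x_1)w^2
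\end{align*}
of $S_m$ and $S'_m$, which are flat and projective over $\OO_k$. At a prime not
dividing $N$ the reductions are smooth conic bundles. They are rational, by the
preceding argument applied over the residue field. At a prime dividing $N$ the
reductions are
$$y^2=x_0x_1^mw^2\qquad\text{and}\qquad x_0y^2=x_1z^2.$$
Both are geometrically integral. The first is birational to the product of a
line with the rational curve $y^2=x^m$, and the second is birational to the
plane with coordinates $(y:z:w)$. Theorem~\ref{thm:main} is now proved. \qed

\section{Density of the counter-examples} \label{sec:dense}
We now prove Theorem~\ref{thm:dense}. Let $d=4,3$ or $2$ and $n=9-d$. Let $G$ be
the group found in Section~\ref{sec:main}, and fix a locally cyclic
$G$-extension $L/k$. Let $U\subset\mathbb A^n_{\bar k}$ be the open set of those
$\mathbf t$ for which $\varphi_{\mathbf t}$ vanishes on no root. Blowing up the
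points $p(t_i)$ defines a morphism from $U$ to the coarse moduli space $M_d$ of
del Pezzo surfaces of degree $d$ over $\bar k$.

By the proof of Proposition~\ref{prop:realise}, the image of this morphism
consists of all surfaces with a cuspidal section. A general del Pezzo surface of
degree $2$ has one: it is a double plane branched along a general quartic, and
we may take the preimage of the tangent line at an ordinary flex. A cuspidal
section meets each $(-1)$-curve transversally in one point, so it remains a
cuspidal section after that curve is contracted. Hence general del Pezzo
surfaces of degrees $3$ and $4$ also have cuspidal sections, and $U\to M_d$ is
dominant.

The points $\mathbf t\in U$ for which $\varphi_{\mathbf t}$ lies in the space
\eqref{eqn:periods} are Zariski dense in $U$. By the proofs of
Propositions~\ref{prop:realise} and~\ref{prop:criterion}, each of the
corresponding surfaces has a $k$-form with all the required properties. Their
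images in $M_d$ are Zariski dense, as desired. \qed

\section{Surfaces without rational points} \label{sec:pointless}
It remains to prove Theorem~\ref{thm:pointless}.

\subsection{A family of Ch\^atelet surfaces}
By Lemma~\ref{lem:Sonn} there are $a,b\in k^*$ such that $k(\sqrt a,\sqrt b)/k$
is locally cyclic of degree $4$. Thus at every place, at least one of $a$, $b$
and $ab$ is a square. Let $\Omega$ be the set of places at which $a$ is a
square.

\begin{proposition} \label{prop:Chatelet}
For every $c\in k^*$, the conic bundle
$$S:\quad y^2-abz^2=c(x_1^2-ax_0^2)(x_1^2-bx_0^2)w^2$$
is everywhere locally rational. If $\sum_{v\in\Omega}(b,c)_v\neq0$, then
$S(k)=\emptyset$.
\end{proposition}
\begin{proof}
If $ab$ is a square in $k_v$, then the conic bundle has a section over $k_v$ and
is rational. Otherwise exactly one of $a$ and $b$ is a square in $k_v$, say $a$.
Then $ab$ is a square in $k_v(\sqrt b)$, so the fibre above $x^2=b$ is split.
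The other two singular fibres lie above the $k_v$-points $x=\pm\sqrt a$. Hence
$S_{k_v}$ is rational by Lemma~\ref{lem:conic}.

Suppose that $S$ has a $k$-point above $(x_0:x_1)$. The elements
$f=x_1^2-ax_0^2$ and $g=x_1^2-bx_0^2$ of $k$ are non-zero, and in $\Br k$ we
have
$$(a,f)=0,\qquad(b,g)=0,\qquad(ab,cfg)=0.$$
In particular $(b,f)=(ab,f)$. If $v\notin\Omega$, then $b$ or $ab$ is a square
in $k_v$, so $(b,f)_v=0$. If $v\in\Omega$, then
$$(b,f)_v=(ab,f)_v=(ab,cg)_v=(b,cg)_v=(b,c)_v.$$
The reciprocity law for $(b,f)$ now gives $\sum_{v\in\Omega}(b,c)_v=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:pointless}}
By the Chebotarev density theorem there are finite places $v_1\in\Omega$ and
$v_2\notin\Omega$ at which $b$ is not a square. The quaternion algebra ramified
exactly at $v_1$ and $v_2$ is split by $k(\sqrt b)$, so it equals $(b,c)$ for
some $c\in k^*$. Proposition~\ref{prop:Chatelet} with this $c$ proves the first
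assertion.

Now let $k=\QQ$ and $(a,b,c)=(13,17,5)$. The field $\QQ(\sqrt{13},\sqrt{17})$ is
ramified only at $13$ and $17$, and each of these primes is a square modulo the
other. So it is locally cyclic. The algebra $(17,5)$ is ramified exactly at $5$
and $17$, and we have $17\in\Omega$ and $5\notin\Omega$. Thus
Proposition~\ref{prop:Chatelet} applies. Put
$$q=5y^2+yz-11z^2,\qquad f_1=x^2+x-3,\qquad f_2=x^2+x-4.$$
The identities
$$20q=(10y+z)^2-221z^2,\quad4f_1=(2x+1)^2-13,\quad4f_2=(2x+1)^2-17$$
show that the resulting surface is \eqref{eqn:example}.

Finally, consider the model $q(y,z)=\tilde f_1\tilde f_2w^2$ over $\ZZ$, where
$\tilde f_i$ is the homogenisation of $f_i$. The form $q$ is primitive, so the
model is flat, and every component of every reduction dominates $\PP^1$. The
discriminants of $q,f_1,f_2$ are $221,13,17$, and $f_1-f_2=1$. For
$p\neq13,17$ the reduction modulo $p$ is therefore a smooth conic bundle. If $q$
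is reducible modulo $p$, all its singular fibres are split. If $q$ is
irreducible modulo $p$, then so is exactly one of the $f_i$, and the fibre above
it is split, since its residue field is $\FF_{p^2}$. In both cases the reduction
is rational by Lemma~\ref{lem:conic}.

Modulo $13$ and $17$, the equation becomes
$$5(y+4z)^2=(x+7)^2f_2(x)\qquad\text{and}\qquad5(y+12z)^2=(x+9)^2f_1(x),$$
respectively. Each of these surfaces is geometrically integral, and is
birational to the product of a line with a smooth conic. A conic over a finite
field has a rational point, so both are rational. \qed

\end{document}
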